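# A short proof of the Bunina–Mikhalev theorem on endomorphism rings of abelian $p$-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunina and Mikhalev showed that the first-order theory of the endomorphism ring of an abelian $p$-group determines the second-order theory of the group, with relations bounded in size by its expressible rank. We give a short proof in ZFC. It uses only textbook facts about abelian groups and stationary sets. In particular, it does not use the continuum hypothesis, which the original proof assumes.

## 1. Introduction

Let $A=D\oplus G$ be an abelian $p$-group, with $D$ divisible and $G$ reduced, and let $B$ be a basic subgroup of $G$. The *expressible rank* of $A$ is
$$\kappa(A)=\max\{r(D),r(B)\},$$
where $r$ denotes rank. Write $\mathrm{Th}_2^{\kappa}(A)$ for the second-order theory of $A$ when relation variables range over relations of cardinality at most $\kappa$. We prove the main theorem of [1].

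**Theorem.** *Let $A_1,A_2$ be infinite abelian $p$-groups whose endomorphism rings are elementarily equivalent. Then*
$$\mathrm{Th}_2^{\kappa(A_1)}(A_1)=\mathrm{Th}_2^{\kappa(A_2)}(A_2).$$
*If one of the $\kappa(A_i)$ is finite, then $A_1\cong A_2$.*

An infinite $\kappa(A)$ equals $|D\oplus B|$. So the displayed equality also holds if $\kappa$ is defined using cardinalities in place of ranks.

### Previous work

Shelah [11] interpreted set theory in endomorphism semigroups of free algebras. Bunina and Mikhalev [1] prove several versions of his definability theorem and then treat ten classes of groups separately.

Their argument assumes the continuum hypothesis. It also uses the equality $|G|=r(B)$ for uncountable $B$ [1, §§7.1–7.2]. This equality can fail: the torsion completion of $\bigoplus_n\mathbb Z(p^n)^{(\aleph_\omega)}$ has cardinality $\aleph_\omega^{\aleph_0}>\aleph_\omega$.

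Bunina and Roizner [4] and Roizner [8, 9] carried the method, including Shelah's theorem, over to automorphism groups. The resulting criterion is stated by Bunina, Mikhalev and Roizner [2] and extended to torsion groups by Bunina [3]. For non-reduced groups, [2] states the conclusion $\mathrm{Th}_2(A_1)=\mathrm{Th}_2(A_2)$. This goes beyond the theorem of [1] when $|A_i|>\kappa(A_i)$, and is not treated here.

### What is new

The contribution is the proof. It has two cases and makes no assumption on cardinal arithmetic. There are three main simplifications.

1. Shelah's definability theorem and its variants are replaced by one statement about centralizers (Lemma 2). It is proved by an induction on cardinals in which the singular case is immediate.
2. We only require a formula to define *at least* the relations we want. Its other instances do no harm, so the parameters of the combinatorial construction never have to be axiomatized.
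3. Expanding elements in powers of $p$ handles all relative sizes of $D$, $B$, $G$ and the final rank of $B$ at once (Lemma 8).

Several ingredients are classical. The use of decreasing sequences, ladders and stationary sets in Lemma 1 is Shelah's [10, 11]; see Corner [5] for related rigidity theorems. Representing elements by maps from large cyclic summands is the idea of the Baer–Kaplansky theorem. It is used in [1, 8], as are coherent choices of generators and the coding of relations by tuples of homomorphisms. The map $\pi$ in Lemma 6 comes from Szele's theorem that $B$ is an endomorphic image of $A$. The expansion in Lemma 8 is a definable form of Kulikov's bound $|G|\le |B|^{\aleph_0}$. All these arguments are given in full.

## 2. Preliminaries

Groups are abelian, maps act on the left, and $o(a)$ is the order of $a$. We write $N^{(I)}$ for the direct sum of copies of $N$ indexed by $I$, and $\mathbb Z_p$ for the $p$-adic integers. The *cocyclic* groups are the $\mathbb Z(p^n)$, $1\le n\le\infty$.

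We use the following standard facts [6].

* The indecomposable $p$-groups are the cocyclic ones, and $\operatorname{End}\mathbb Z(p^\infty)=\mathbb Z_p$.
* Bounded $p$-groups and divisible $p$-groups are direct sums of cocyclic groups. In any direct sum of cocyclic groups, the number of summands of each type is an invariant.
* A bounded pure subgroup is a direct summand.
* $B$ is a direct sum of cyclic groups, with $B\cap p^nA=p^nB$ and $B+p^nA=A$ for all $n$. The same equalities hold with $G$ in place of $A$.

In particular, $B=G$ if $B$ is bounded. If $p^kG\ne0$, then $A$ has a cyclic summand of order greater than $p^k$.

We also use one fact from set theory [7, Theorem 8.10]: for regular uncountable $\mu$, the set of ordinals below $\mu$ of cofinality $\omega$ is a disjoint union of $\mu$ stationary sets.

*Definable* means first-order definable with parameters. An *instance* of a formula $\varphi(\bar x;\bar y)$ is a relation obtained by fixing the parameters $\bar y$. First-order formulas can quantify over the instances of $\varphi$ by quantifying over $\bar y$.

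A family of relations is **coded** if, for each arity, there is a formula whose instances include all members of the family of that arity. Functions are identified with their graphs. Three observations will be used repeatedly.

**(C1)** A finite union of coded families is coded. Given coded families in two structures of the same language, the same formulas can be used for both. In each case, use a ring parameter $z$ as a switch: $(z=0\wedge\varphi)\vee(z\ne0\wedge\psi)$.

**(C2)** If the functions $X\to Y$ are coded, so are the relations on $Y$ of cardinality at most $|X|$. Indeed, each nonempty one has the form $\{(g_1(x),\dots,g_m(x)):x\in X\}$.

**(C3)** Suppose the relations on $X$ are coded and there is a definable injection $Y\to X$. Then the relations on $Y$ are coded, as are those with some coordinates in $X$ and the others in $Y$.

## 3. Definable centralizers

For $a\in N$ and $i\in I$, let $a[i]\in N^{(I)}$ have $a$ in coordinate $i$ and zero elsewhere. A partial map $s$ from $I$ to $I$ induces an endomorphism $\hat s$ of $N^{(I)}$. It sends $a[i]$ to $a[s(i)]$, or to $0$ if $s(i)$ is undefined.

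For $g\in\operatorname{End}N$, the map $g^{(I)}:a[i]\mapsto g(a)[i]$ commutes with every $\hat s$. Call a family $\mathcal S$ of partial maps *rigid* if, for every group $N$, the $g^{(I)}$ are the only endomorphisms of $N^{(I)}$ commuting with all $\hat s$, $s\in\mathcal S$.

**Lemma 1.** *A set of infinite cardinality $\mu$ carries a rigid family of fewer than $\mu$ partial maps.*

*Proof.* In each case, $f$ denotes an endomorphism commuting with the induced maps.

*Countable case.* On $\omega$, take the identity map of $\{0\}$ and the successor map. The first gives $f(a[0])=g(a)[0]$ for some $g\in\operatorname{End}N$. The second then gives $f=g^{(\omega)}$.

*Regular uncountable case.* We use countably many maps. Let $T$ be the set of nonempty finite strictly decreasing sequences of ordinals below $\mu$. Then $|T|=\mu$. Identify each ordinal with the corresponding sequence of length one, and put $S=\{\delta<\mu:\operatorname{cf}\delta=\omega\}$. Take the following partial maps of $T$:

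* $\rho$, which deletes the last term of a sequence of length at least two;
* $\ell$, which sends a sequence to its last term;
* $s_n:S\to\mu$ for $n<\omega$, where $s_0(\delta)<s_1(\delta)<\cdots$ has supremum $\delta$;
* a map $c:S\to T$ with $c^{-1}(t)$ stationary for every $t\in T$;
* the constant map $T\to\{0\}$.

Let $T_\alpha=\{t:\ell(t)\ge\alpha\}$. Then $T_0=T$, $T_{\alpha+1}=\rho(T_\alpha)$, and $T_\gamma=\bigcap_{\alpha<\gamma}T_\alpha$ for limit $\gamma$. By induction, $f$ preserves each $N^{(T_\alpha)}$. Hence it preserves $\hat\ell N^{(T_\alpha)}=N^{([\alpha,\mu))}$.

Fix $a\in N$ and put $x_t=f(a[t])$. We have shown that
$$\operatorname{supp}x_\alpha\subseteq[\alpha,\mu)\qquad(\alpha<\mu).\tag{1}$$
Supports are finite, so the ordinals $\delta<\mu$ satisfying
$$\operatorname{supp}x_\alpha\subseteq\delta\quad\text{for all }\alpha<\delta\tag{2}$$
form a closed unbounded set. Given $t\in T$, choose such a $\delta\in S$ with $c(\delta)=t$.

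We claim that $P=S\cap\operatorname{supp}x_\delta$ is contained in $\{\delta\}$. Otherwise $\gamma=\max P$ exceeds $\delta$, by (1). Choose $n$ such that $s_n(\gamma)$ exceeds $\delta$ and all members of $P\setminus\{\gamma\}$. No other member of $P$ is sent to $s_n(\gamma)$ by $s_n$. So $s_n(\gamma)$ lies in the support of $\hat s_nx_\delta=x_{s_n(\delta)}$, contradicting (2).

Since $c$ has domain $S$, the claim shows that $x_t=\hat c\,x_\delta$ is supported in $\{t\}$. Thus $f(a[t])=g_t(a)[t]$ for certain $g_t\in\operatorname{End}N$. Commutation with the constant map gives $g_t=g_0$ for all $t$.

*Singular case.* Write $\mu=\sup_{\xi<\operatorname{cf}\mu}\mu_\xi$, with each $\mu_\xi$ regular and uncountable. For each $\xi$, take the identity map of $\mu_\xi$ and a countable rigid family on $\mu_\xi$. This gives $\operatorname{cf}\mu<\mu$ partial maps of $\mu$. Then $f$ preserves each $N^{(\mu_\xi)}$ and acts there as some $g_\xi^{(\mu_\xi)}$. Coordinate $0$ shows that all the $g_\xi$ agree. ∎

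**Lemma 2.** *Let $\mu$ be infinite and $F\cong F^{(\mu)}$. The centralizer of any family of at most $\mu$ endomorphisms is definable in $\operatorname{End}F$.*

*Proof.* We use induction on $\mu$. Centralizers of finite families are definable, and $F\cong F^{(\nu)}$ for every infinite $\nu<\mu$. So we may assume that centralizers of families of size less than $\mu$ are definable.

Write $F=\bigoplus_{\alpha<\mu}\iota_\alpha F$ with injective $\iota_\alpha\in\operatorname{End}F$. For $g\in\operatorname{End}F$, define $\tilde g$ by $\tilde g\iota_\alpha=\iota_\alpha g$. By Lemma 1, the set of all $\tilde g$ is the centralizer of fewer than $\mu$ elements, so it is definable. The map $g\mapsto\tilde g$ is definable too, since $\tilde g$ is the unique member $f$ of this set with $f\iota_0=\iota_0g$.

Given $(g_\alpha)_{\alpha<\mu}$, define $d$ by $d\iota_\alpha=g_\alpha$. Then $gd\iota_\alpha=gg_\alpha$ and $d\tilde g\iota_\alpha=g_\alpha g$. Hence $g$ commutes with every $g_\alpha$ if and only if $gd=d\tilde g$. ∎

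**Corollary 3.** *Let $F$ be a direct sum of $\mu$ cocyclic groups, where $\mu$ is infinite and $F\cong F^{(\mu)}$. The set of coordinate projections is definable in $\operatorname{End}F$.*

*Proof.* An idempotent commuting with all coordinate projections acts as $0$ or $1$ on each summand. So the coordinate projections are exactly the primitive idempotents lying in their centralizer. ∎

**Lemma 4.** *Let $A$ be a direct sum of cocyclic groups of finitely many types, and let $X$ be the set of coordinate projections. The relations on $X$ are coded in $E=\operatorname{End}A$.*

*Proof.* This is clear if $X$ is finite. Otherwise partition $X$ by type into $X_1,\dots,X_n$, with $|X_1|=|X|$. Each $X_i$ is definable. Indeed, either it is finite, or Corollary 3 applies in the ring $\varepsilon E\varepsilon$, where $\varepsilon$ projects onto the sum of the summands of that type.

Given $g:X_1\to X_1$, choose $f\in E$ mapping each $eA$, $e\in X_1$, isomorphically onto $g(e)A$. For $e,e'\in X_1$, we have $g(e)=e'$ if and only if $e'fe\ne0$. By (C2), the relations on $X_1$ are coded.

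Now take any injection $j:X\to X_1$. Between two cocyclic groups there is a nonzero homomorphism in at least one direction. Fix $i$, and choose nonzero maps $eA\to j(e)A$ for all $e\in X_i$, or else nonzero maps $j(e)A\to eA$ for all $e\in X_i$. Combine them into $f\in E$, zero on the remaining summands. The graph of $j|_{X_i}$ is then defined on $X_i\times X_1$ by $e'fe\ne0$ or by $efe'\ne0$, respectively. Thus $j$ is definable, and (C3) applies. ∎

## 4. Proof when the reduced part is bounded

Put $E=\operatorname{End}A$. We have
$$p^kG=0\iff E\models\forall x\,(p^{k+1}x=0\to p^kx=0).$$
The forward implication holds because an endomorphism of finite additive order kills $D$. For the converse, a cyclic summand of order greater than $p^k$ gives an endomorphism of additive order $p^{k+1}$.

So the reduced parts of $A_1,A_2$ are either both unbounded or both killed by some $p^k$. In this section we assume the latter. Then Lemma 4 applies to $A=A_1$ and to $A=A_2$.

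Call $Y\subseteq E$ a *complete system* if it consists of pairwise orthogonal primitive idempotents and no nonzero $f\in E$ has $fY=0$. This is a first-order condition on $Y$. The set $X$ of Lemma 4 satisfies it.

For any complete system, $A=\bigoplus_{e\in Y}eA$. Otherwise the quotient $H$ of $A$ by this sum would have a nonzero homomorphism to $A$, contradicting completeness. If $H\ne pH$, there is one through $\mathbb Z(p)$. If $H=pH\neq 0$, then $A$ is unbounded, so $D\ne0$, and there is one through $\mathbb Z(p^\infty)$.

By invariance of the numbers of summands, every complete system is conjugate to $X$ under a unit of $E$. The formulas $\varphi_m$ coding the $m$-ary relations on $X$ therefore do so on every complete system. By (C1), choose them to work for both groups.

Colour each $e\in Y$ by the type of $eA$. The colour is determined by which of $pe,\dots,p^ke$ vanish. A second-order sentence $\tau$ holds in the coloured set $X$ if and only if $E$ satisfies the following first-order sentence:

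> Some instance $Y$ of $\varphi_1$ is a complete system, and $\tau$ holds in $Y$ when $m$-ary relation variables range over the instances of $\varphi_m$ contained in $Y^m$.

Hence the coloured sets attached to $A_1$ and $A_2$ are second-order equivalent. If one is finite, they are isomorphic, and $A_1\cong A_2$.

Otherwise $|X|=\kappa(A)=|A|$ for both groups. A second-order sentence $\sigma$ then holds in $A$ if and only if the coloured set $X$ satisfies the following second-order sentence:

> There is an abelian group structure on $X$ satisfying $\sigma$, and a binary relation whose sections $C_e$ $(e\in X)$ form a direct decomposition of this group, each $C_e$ having the type given by the colour of $e$.

Thus $\mathrm{Th}_2(A_1)=\mathrm{Th}_2(A_2)$, as required.

## 5. Proof when the reduced part is unbounded

Now assume that $G$ is unbounded. Put
$$\kappa=\kappa(A),\qquad \lambda=\min_k r(p^kB).$$
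Then $\aleph_0\le\lambda\le\kappa$. Fix a basis of $B$, that is, a generator for each summand in a cyclic decomposition. Let $M(A)=(E,A)$ be the two-sorted structure consisting of the ring, the group, and the action of the ring on the group.

### 5.1. Adding the group as a second sort

**Lemma 5.** *If $A_1,A_2$ have unbounded reduced parts and $\operatorname{End}A_1\equiv\operatorname{End}A_2$, then $M(A_1)\equiv M(A_2)$.*

*Proof.* Call an idempotent $e$ *cyclic* if $eA$ is nonzero and cyclic. This is first-order in $E$: it says that $e$ is primitive and $eEe$ has a nonzero element killed by $p$. For cyclic $e$, the condition $hA=eA$ is also first-order. It says that $eh=h$ and $\forall z\,(zh=0\to ze=0)$, because a proper subgroup of $eA$ is killed by an integer that does not kill $eA$.

For each formula $\varphi$ of $M(A)$ we construct a ring formula $\varphi^*$, independent of $A$, such that
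$$M(A)\models\varphi(\bar f;x_1c,\dots,x_nc)\iff E\models\varphi^*(\bar f;e,x_1,\dots,x_n)$$
for all $\bar f,\bar x$ in $E$, every cyclic $e$, and every generator $c$ of $eA$.

Ring equations are unchanged. A group equation can be written as $\sum_jt_j(\bar f)a_j=0$, with ring terms $t_j$. Translate it as $\sum_jt_j(\bar f)x_je=0$. The translation commutes with connectives and ring quantifiers. Translate $\exists a\,\psi(\bar f;\bar a,a)$ as
$$\exists e',g,y\ \bigl(e'\text{ is cyclic}\ \wedge\ ge'A=eA\ \wedge\ \psi^*(\bar f;e',x_1g,\dots,x_ng,y)\bigr).$$
If this holds, choose $c'\in e'A$ with $gc'=c$. Then $c'\notin pe'A$, so $c'$ generates $e'A$. By induction, $a=yc'$ is a witness.

Conversely, given a witness $a$, choose a cyclic summand $e'A=\langle c'\rangle$ of order at least $o(a)$ and $o(c)$. There are $g,y\in E$ with $gc'=c$ and $yc'=a$, and they satisfy the translation.

A sentence $\varphi$ therefore holds in $M(A)$ exactly when $\exists e\,(e\text{ is cyclic}\wedge\varphi^*(e))$ holds in $E$. ∎

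A central element of $E$ preserves each cyclic summand $\langle c\rangle$. It therefore acts as an integer on $Ec=\{a:o(a)\le o(c)\}$. Hence the centre of $E$ is $\mathbb Z_p$, and its unit group $U$ is definable without parameters. So is the relation $o(a)\le o(b)$, which says that every central element killing $b$ kills $a$.

### 5.2. Relations invariant under scalars

Each $u\in U$ gives an automorphism of $M(A)$ that fixes $E$ pointwise. We therefore begin with *cones*: relations $R\subseteq A^m$ such that $uR=R$ for all $u\in U$. Every $U$-orbit in $A^m$ is finite.

**Lemma 6.** *The cones of cardinality at most $\lambda$ are coded in $M(A)$.*

*Proof.* For each $n\ge1$, at least $\lambda$ basis elements of $B$ have order at least $p^{2n}$. By a recursion of length $\lambda$, choose pairwise disjoint sets $J_n$, each consisting of $\lambda$ such elements. For $b\in J_n$, let $c_b$ be a multiple of $b$ of order $p^n$. Put
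$$J=\bigcup_nJ_n,\qquad F=\bigoplus_{b\in J}\langle c_b\rangle\le A.$$
Then $F\cong F^{(\lambda)}$.

We first show that $F$ is an endomorphic image of $A$. Define
$$\pi_n:A\longrightarrow A/p^nA\cong B/p^nB\longrightarrow F$$
by sending $b\in J_n$ to $c_b$ and the other basis elements to $0$. Suppose $p^na=0$, and write $a=x+p^na'$ with $x\in B$. Then $p^nx\in B\cap p^{2n}A=p^{2n}B$. So the coefficient in $x$ of each $b\in J_n$ is divisible by $p^n$, and $\pi_n(a)=0$. Thus $\pi=\sum_n\pi_n$ is a finite sum at every point. It is an endomorphism of $A$ with image $F$.

The map $h\mapsto h\pi$ identifies $\operatorname{Hom}(F,A)$ with $\{f\in E:\ker\pi\subseteq\ker f\}$. The graph of $h$ is $\{(\pi a,fa):a\in A\}$. So in $M(A)$ we can quantify over homomorphisms $F\to A$ and evaluate them. In particular, $\operatorname{End}F$ and its action on $F$ are interpreted in $M(A)$. By Corollary 3, the set
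$$W=\{uc_b:u\in U,\ b\in J\}$$
is definable: it is the union of the sets $eF\setminus peF$ over the coordinate projections $e$ of $F$.

Let $R\subseteq A^m$ be a cone with $|R|\le\lambda$. Assign distinct generators $c_b$ to the tuples $\bar a\in R$, so that $o(c_b)\ge o(a_i)$ for all $i$. Define $h_0,\dots,h_m:F\to A$ by
$$h_0(c_b)=c_b,\qquad h_i(c_b)=a_i\quad(1\le i\le m)$$
when $c_b$ is assigned to $\bar a$, and by zero on unassigned generators. Then
$$R=\{(h_1w,\dots,h_mw):w\in W,\ h_0w\ne0\}.$$
This is a single formula with parameters $h_0,\dots,h_m$. ∎

### 5.3. Removing the scalar ambiguity

A *frame* is a set $Q=\{q_n:n\ge0\}\subseteq A$ with $o(q_n)=p^n$. Associate to it the countable cone
$$K_Q=\{(uq_n,uq_m):u\in U,\ m\le n\}.$$

**Lemma 7.** *The condition "$K=K_Q$ for some frame $Q$" is first-order in $(M(A),K)$. The structure $(M(A),Q)$ is interpreted without parameters in $(M(A),K_Q)$. The formulas involved do not depend on $A$ or $Q$.*

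*Proof.* Every $K_Q$ satisfies these first-order conditions:

1. $K$ is transitive, and it is reflexive on the set of elements occurring in it.
2. The pairs $(x,y)\in K$ with $o(x)=p^n$ and $o(y)=p^m$ form exactly one $U$-orbit if $m\le n$, and there are none if $m>n$.

Conversely, suppose that $K$ satisfies them. Put $q_0=0$. Given $q_n$ occurring in $K$, take $(x,y)\in K$ with orders $p^{n+1},p^n$. The pairs $(y,y)$ and $(q_n,q_n)$ lie in the same orbit, so $q_n=uy$ for some $u\in U$. Put $q_{n+1}=ux$. By transitivity, $(q_n,q_m)\in K$ whenever $m\le n$. Condition 2 now gives $K=K_Q$.

For the interpretation, use the pairs $(x,a)$ with $(x,x)\in K_Q$ and $o(a)\le o(x)$. Map them onto $A$ by
$$\nu(uq_n,a)=u^{-1}a.$$
This is well defined because $uq_n$ determines $u$ modulo $p^n$. Equality is definable: for $o(y)\le o(x)$,
$$\nu(x,a)=\nu(y,b)\iff\exists v\in U\ \bigl((x,vy)\in K_Q\ \wedge\ a=vb\bigr).$$
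Indeed, if $x=uq_n$ and $y=wq_m$, then $(x,vy)\in K_Q$ says that $v\equiv uw^{-1}\pmod{p^m}$.

Any two elements of $A$ have representatives with the same first coordinate. Addition and the action are given by
$$\nu(x,a)+\nu(x,b)=\nu(x,a+b),\qquad f\nu(x,a)=\nu(x,fa).$$
Finally, $Q$ is the set of all $\nu(x,x)$. ∎

### 5.4. All relations of cardinality at most $\kappa$

**Lemma 8.** *The relations on $A$ of cardinality at most $\kappa$ are coded in $(M(A),Q)$, by formulas that do not depend on the frame $Q$.*

*Proof.* *Step 1: cardinality at most $\lambda$.* Let $|R|\le\lambda$. For each $\bar a\in R$, choose $q_{\bar a}\in Q$ whose order is at least that of every entry of $\bar a$. Lemma 6 applies to the cone
$$R'=\{(uq_{\bar a},u\bar a):u\in U,\ \bar a\in R\}.$$
If $uq_{\bar a}\in Q$, then $uq_{\bar a}=q_{\bar a}$, and so $u\bar a=\bar a$. Therefore
$$R=\{\bar a:\exists q\in Q\ (q,\bar a)\in R'\}.$$
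This finishes the proof if $\kappa=\lambda$, so assume $\kappa>\lambda$. From now on, $Q$ enters only through the formulas of this step.

*Step 2: an index set of size $\kappa$.* Choose $k$ with $r(p^kB)=\lambda$. Let $B'$ be generated by the basis elements of order at most $p^k$. It is bounded and pure, so $G=B'\oplus H$ for some $H$. Thus
$$A=A'\oplus H,\qquad A'=D\oplus B'.$$
The group $H$ is reduced, and $H/pH\cong B/(B'+pB)$ has cardinality $\lambda$. The group $A'$ is a direct sum of $\kappa$ cocyclic groups of finitely many types. Let $X\subseteq E$ be its set of coordinate projections, extended by zero on $H$. Since $\operatorname{End}A'$ is a definable corner of $E$, Lemma 4 shows that the relations on $X$ are coded.

Fix one of these cocyclic summands of each type. Let $\varepsilon\in E$ kill $H$ and map each $eA$, $e\in X$, isomorphically onto the fixed summand of its type. Then $\varepsilon A$ is countable. Choose $Y\subseteq A$ of cardinality $\lambda$ containing $\varepsilon A$ and a set of representatives for $H/pH$.

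Take an injection $j:Y\to X$, and choose $0\ne t(y)\in j(y)A$ for each $y\in Y$. The function $t$ is definable by Step 1. So is $j$, since $j(y)$ is the unique $e\in X$ with $e\,t(y)\ne0$.

Identify $\omega$ with a subset of $Y$. By Step 1, its successor function is definable, and we can quantify over all sequences $\omega\to A$. By (C3), the functions $X\times X\to Y$ and $X\times\omega\to Y$ are coded.

*Step 3: functions $g:X\to A$.* For $x,e\in X$, put $\gamma(x,e)=\varepsilon e\,g(x)\in Y$. For each $x$, let $h_0$ be the $H$-component of $g(x)$. Recursively choose $\beta(x,n)\in Y\cap H$ and $h_{n+1}\in H$ with
$$h_n=\beta(x,n)+ph_{n+1}.\tag{3}$$
Then $g(x)$ is the unique $a\in A$ such that

* $\varepsilon ea=\gamma(x,e)$ for all $e\in X$, and
* some sequence $(h_n)$ in $H$ satisfies (3) for all $n$ and has $a-h_0\in A'$.

Indeed, the first condition determines the $A'$-component of $a$, because $\varepsilon$ is injective on each $eA$. For the second, the differences $d_n$ between two solutions of (3) satisfy $d_n=pd_{n+1}$. They generate a divisible subgroup of the reduced group $H$, so they vanish. Hence the $H$-component is determined too.

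A fixed formula thus defines $g$ from the coded functions $\gamma$ and $\beta$. So the functions $X\to A$ are coded, and (C2) completes the proof. ∎

### 5.5. End of the proof

By Lemma 8 and (C1), choose formulas $\varphi_m$ coding the $m$-ary relations on $A_i$ of cardinality at most $\kappa(A_i)$, for both $i=1,2$ and all frames. These formulas may also have larger instances, which we now exclude.

Let $A$ be either group. Call $Z\subseteq A$ *large* if $D\subseteq Z$ and $Z+pA=A$. This is first-order, since $D$ is the union of the images $fA$, $f\in E$, satisfying $fA=pfA$.

A large set has cardinality at least $|D|$ and at least $|A/pA|=|B/pB|$, hence at least $\kappa$. The set $D\oplus B$ is large and has cardinality $\kappa$, so it is an instance of $\varphi_1$. Consequently, a relation $R\subseteq A^m$ has $|R|\le\kappa$ if and only if

> for every large instance $Z$ of $\varphi_1$, some instance of $\varphi_{m+1}$ is the graph of an injection $R\to Z$.

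Let $\sigma$ be a second-order sentence of group theory. Replace each $m$-ary relation quantifier by a quantifier over the instances of $\varphi_m$ passing this test. We obtain a first-order sentence $\sigma'$ such that, for $i=1,2$ and every frame $Q$ in $A_i$,
$$(M(A_i),Q)\models\sigma'\iff\sigma\in\mathrm{Th}_2^{\kappa(A_i)}(A_i).$$

By Lemma 6 and (C1), a single formula $\theta$ has all the cones $K_Q$ among its instances, in both $M(A_1)$ and $M(A_2)$. By Lemma 7, the statement

> some instance of $\theta$ has the form $K_Q$, and the structure interpreted from it satisfies $\sigma'$

is a first-order sentence in the language of $M(A)$. It holds in $M(A_i)$ exactly when $\sigma\in\mathrm{Th}_2^{\kappa(A_i)}(A_i)$. By Lemma 5, it holds in both structures or in neither. This proves the theorem. ∎

## 6. The converse statements

For completeness, we note that the two converses in [1] also have short proofs. Endomorphisms are binary relations, so $\mathrm{Th}_2(A)$ always determines the first-order theory of $\operatorname{End}A$.

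For infinite reduced groups, $\mathrm{Th}_2^{\kappa}(A)$ with $\kappa=\kappa(A)$ suffices. Given $h\subseteq A^2$ with $|h|\le\kappa$, let $\bar h$ be the union of all $R\subseteq A^2$ with $|R|\le\kappa$ and $R\subseteq h+pR$.

Suppose $h$ is the graph of $f|_B$, where $f\in\operatorname{End}A$. Since $A=B+pA$, every point of the graph of $f$ lies in a countable such $R$. Conversely, for any such $R$, the set $Z=\{y-fx:(x,y)\in R\}$ satisfies $Z\subseteq pZ$. It generates a divisible subgroup, so $Z\subseteq\{0\}$. Thus $\bar h$ is the graph of $f$.

Quantifiers over $\operatorname{End}A$ can therefore be replaced by quantifiers over those $h$ for which $\bar h$ is an endomorphism. For reduced groups, the implication in the theorem is thus an equivalence, as stated in [2].
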